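\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title{Counting cliques without generalized theta graphs:\\ exponents, asymptotics and exact values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,K_r,H)$ be the largest number of $r$-cliques in an $H$-free graph on $n$ vertices. Gao, Wu and Xue divided the generalized theta graphs $H$ into three classes, according to whether $\ex(n,K_3,H)$ is subquadratic, nearly quadratic or quadratic. We extend this classification to every $r\ge3$ and sharpen all three cases. In the subquadratic case we replace their exponent $2-|H|^{-4}$ by an explicit exponent $1+1/\ell\le 3/2$, which is optimal for infinitely many $H$, and for all $H$ under the hypergraph girth conjecture. In the nearly quadratic case we show that $H$ may be replaced by its largest book, with an error of $O(n^{3/2})$. In the quadratic case we determine $\ex(n,K_r,H)$ up to an additive constant, and exactly when $r\ge4$ and $n$ is large. For triangles, we also extend the classification to all graphs of tree-width at most two.
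\end{abstract}

\section{Introduction}

For graphs $T$ and $H$, the \textit{generalized Tur\'an number} $\ex(n,T,H)$ is the largest number of copies of $T$ that an $n$-vertex graph can have without containing $H$. The choice $T=K_2$ gives the classical Tur\'an number $\ex(n,H)$, and the general theory goes back to Alon and Shikhelman \cite{AS}. Already for $T=K_3$, different kinds of growth occur. For cycles, $\ex(n,K_3,C_g)=O(n^{1+1/\lfloor g/2\rfloor})$, see \cite{AS,FO,GL}. For the \textit{book} $B_s$, formed by $s\ge2$ triangles on a common edge, the work of Ruzsa and Szemer\'edi \cite{RS} leads to the estimate \cite{AS}
\begin{equation}\label{eq:book}
n^{2-o(1)}\le \ex(n,K_3,B_s)=o(n^2).
\end{equation}
The following family includes both examples.

\begin{definition}
Let $k\ge2$ and $1\le p_1\le\dots\le p_k$, with $p_2\ge2$. The \emph{generalized theta graph} $\Theta(p_1,\dots,p_k)$ is the union of internally disjoint paths of lengths $p_1,\dots,p_k$ that have the same two ends, called the \emph{roots}.
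\end{definition}

Gao, Wu and Xue \cite{GWX} proved the following trichotomy for such a graph $H$. If $H$ has at most one triangle, then $\ex(n,K_3,H)=O(n^{2-\alpha})$, where their proof gives $\alpha=|H|^{-4}$. If $H$ contains $\Theta(1,2,2,3)$, then $\ex(n,K_3,H)=\Theta(n^2)$. In the remaining case, $n^{2-o(1)}\le\ex(n,K_3,H)=o(n^2)$. For larger cliques they obtained the upper bound $\ex(n,K_r,H)=O(\ex(n,K_3,H))$.

More is known when $H$ is bipartite. Extending a theorem of Faudree and Simonovits \cite{FS}, Liu and Yang \cite{LY} showed that then $\ex(n,H)=O(n^{1+2/(p_1+p_2)})$. The same bound follows for cliques, since an $H$-free graph $G$ has $O(e(G))$ copies of $K_r$ (see \cite{GWX,GMP}). For non-bipartite $H$ this reasoning only gives $O(n^2)$.

To state our first result, let $H=\Theta(p_1,\dots,p_k)$ and $3\le r<|H|$; for $r\ge|H|$ there is nothing to count. Let $j$ be the least index for which the first $j$ paths do not fit into $K_r$, that is, $2+\sum_{i\le j}(p_i-1)>r$. Put
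\[
g=\max\{p_1+p_2,\ p_j+1\}.
\]

\begin{theorem}\label{thm:main}
Let $H=\Theta(p_1,\dots,p_k)$ and $3\le r<|H|$. Let $s$ be the number of triangles in $H$, let $t$ be the number of indices $i$ with $p_i=3$, and let $q=\min\{s,t+1\}$.
\begin{enumerate}
\item[\rm 1.] If $s\le r-2$, then $g\ge4$ and
\[\ex(n,K_r,H)=O\big(n^{1+1/\lfloor g/2\rfloor}\big).\]
\item[\rm 2.] If $s\ge r-1$ and $t\le r-3$, then
\[\ex(n,K_r,H)=\ex(n,K_r,B_s)+O(n^{3/2}),\]
and $n^{2-o(1)}\le\ex(n,K_r,B_s)=o(n^2)$.
\item[\rm 3.] If $s\ge r-1$ and $t\ge r-2$, then $\Phi(n)\le \ex(n,K_r,H)\le\Phi(n)+O(1)$, where
\[\Phi(n)=\max_{a\in\mathbb Z,\ 0\le a\le n/q}\ a\left(\binom q{r-1}(n-aq)+\binom qr\right).\]
If moreover $r\ge4$ or $t<s$, then $\ex(n,K_r,H)=\Phi(n)$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $r=3$ the three cases are those of \cite{GWX}, and in the first case $g$ is the length of a shortest cycle of $H$ that is not a triangle. For instance, the exponent for $\Theta(1,2,5)$ drops from $2-7^{-4}$ to $4/3$, and $\ex(n,K_3,\Theta(1,2,2,3))=\lfloor n^2/8\rfloor$ for large $n$.
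\end{remark}

The next statement shows that $g$ is the natural parameter. Let $f_r(n,g)$ be the largest number of edges in an $n$-vertex $r$-uniform hypergraph with no Berge cycle of length $2,3,\dots,g$.

\begin{proposition}\label{prop:lower}
With the notation of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[\rm (1)] $\ex(n,K_r,H)\ge f_r(n,g)$.
\item[\rm (2)] If $r=3$ and $g\ge5$, then $\ex(n,K_3,H)\ge\frac12 f_2(\lfloor n/2\rfloor,2\lfloor g/2\rfloor)$.
\item[\rm (3)] For all $r\ge3$ and $\ell\ge2$ there is $K$ such that $\ex(n,K_r,H)=\Theta(n^{1+1/\ell})$ whenever $k\ge K$ and $p_1=\dots=p_K=\ell$.
\end{enumerate}
\end{proposition}

\begin{remark}
The girth conjecture of Erd\H{o}s asserts that $f_2(n,2\ell)=\Omega(n^{1+1/\ell})$. It is known for $\ell=2,3,5$ (see \cite{FuS}), and $f_3(n,4)=\Theta(n^{3/2})$ by \cite{LV}. So for triangles, part 1 of Theorem~\ref{thm:main} gives the true order of magnitude when $g\in\{4,5,6,7,10,11\}$, and for all $g$ if that conjecture holds. The hypergraph version, $f_r(n,g)=n^{1+1/\lfloor g/2\rfloor-o(1)}$ \cite[Conjecture 1]{SV}, would make our exponent optimal for every $r$ and $H$.
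\end{remark}

Generalized theta graphs have tree-width two, and the bound $\ex(n,K_3,H)=O(n^2)$ of \cite{GWX} holds for all graphs of tree-width at most two. Our second result extends the whole trichotomy to this class. Let $D_h$ be the join of a matching with $h$ edges and an independent set of size $h$.

\begin{theorem}\label{thm:tw}
Let $H$ be a graph on $h$ vertices with at least one edge and tree-width at most two.
\begin{enumerate}
\item[\rm 1.] If $H$ is a subgraph of both $K_{1,h,h}$ and $D_h$, and $B_2\not\subseteq H$, then $\ex(n,K_3,H)=O(n^{2-\alpha})$ for some $\alpha=\alpha(h)>0$.
\item[\rm 2.] If $H$ is a subgraph of both $K_{1,h,h}$ and $D_h$, and $B_2\subseteq H$, then $\ex(n,K_3,H)=\Theta(\ex(n,K_3,B_2))$.
\item[\rm 3.] In all other cases, $\ex(n,K_3,H)=\Theta(n^2)$.
\end{enumerate}
\end{theorem}

Our main tool is F\"uredi's delta-system lemma \cite{Fu}, which we apply both to cliques and to paths. The idea of labelling an edge by the third vertex of a triangle, and of using that vertex to change the parity of a path, is taken from \cite{GWX}. Part 3 of Theorem~\ref{thm:main} uses the stability method of Simonovits \cite{Si}. Its closest relatives concern triangles in graphs without the suspension of a path, where similar extremal graphs appear; see Mubayi and Mukherjee \cite{MM}, and the recent exact solution by Chen and Li \cite{CL}, which also proceeds by stability.

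\section{Definitions and auxiliary results}

\textbf{Notation.} We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\cK_r(G)$ for its set of $r$-cliques. The degree of $v$ is $d(v)$, and $d(u,v)=|N(u)\cap N(v)|$. Let $[m]=\{1,\dots,m\}$, and let $[a,b]$ denote an interval of integers. Implicit constants depend only on $H$ and $r$. A \textit{Berge path} or \textit{Berge cycle} of length $i$ in a hypergraph is a path between two vertices, or a cycle, of length $2i$ in its vertex--edge incidence graph. The \textit{shadow} of a hypergraph is the graph of all pairs covered by its edges.

A \textit{coloured graph} in $G$ is a bipartite subgraph $\Gamma$ with parts $X,Y$, in which every edge $xy$ is assigned a common neighbour $z(xy)\in V(G)\setminus(X\cup Y)$ of $x$ and $y$, called its \textit{colour}. It is \textit{$X$-proper} if edges with a common end in $X$ have different colours.

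Let $\cF$ be a family of $m$-tuples $E=(E_1,\dots,E_m)$ of vertices. It is \textit{partite} if no vertex occurs in two different coordinates. A set $J\subseteq[m]$ is \textit{closed} if two members of $\cF$, possibly equal, agree exactly on the coordinates in $J$.

\begin{definition}
A nonempty partite family $\cF$ is \emph{$L$-homogeneous} if for every $E\in\cF$, every closed $J$ and every set $S$ of at most $L$ vertices, some $E'\in\cF$ agrees with $E$ on $J$ and has all its other entries outside $S$. We say that $E'$ arises by \emph{refreshing $E$ outside $J$, avoiding $S$}.
\end{definition}

Suppose that $L\ge m$ and that $J_1,J_2$ are closed. If we refresh $E$ outside $J_1$ and then outside $J_2$, both times avoiding the entries of $E$, the result agrees with $E$ exactly on $J_1\cap J_2$. So intersections of closed sets are closed, and each $I\subseteq[m]$ lies in a smallest closed set $\langle I\rangle$. The entries of a member on $I$ determine its entries on $\langle I\rangle$.

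We need F\"uredi's lemma for tuples, so we recall the short argument.

\begin{lemma}[F\"uredi \cite{Fu}]\label{lem:furedi}
For all $m,L\ge1$ there is $c>0$ such that every nonempty finite family $\cF$ of $m$-tuples with distinct entries has an $L$-homogeneous subfamily of size at least $c|\cF|$.
\end{lemma}

\begin{proof}
By a random $m$-colouring of the vertices, we may assume that $\cF$ is partite, at the cost of a factor $m^m$. Let $\mathcal J$ be its family of closed sets. As long as the refreshing condition fails in the current family for some $E$, $J\in\mathcal J$ and $S$, delete the class of all current members that agree with $E$ on $J$. Each member of this class has an entry in $S$ at a coordinate outside $J$. Hence at least a $1/L$ fraction of the class agree on one further coordinate; mark these members.

If at least half of $\cF$ survives, the survivors are $L$-homogeneous. Otherwise, for some $J$ the classes deleted on account of $J$ contain at least $2^{-m-1}|\cF|/L$ marked members. No two of these agree exactly on $J$, so they form a family with fewer closed sets. We restart with this family, which can happen at most $2^m$ times.
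\end{proof}

We also use the following known results.

\begin{theorem}[Erd\H{o}s and Simonovits \cite{ES1}, Jiang and Seiver \cite{JS}]\label{thm:reg}
For $0<\varepsilon<1$ there are $K,n_0$ such that, for all $C\ge1$ and $n\ge n_0$, every $n$-vertex graph with at least $Cn^{1+\varepsilon}$ edges has a nonempty subgraph $\Gamma'$ with $e(\Gamma')\ge\frac{2C}5|\Gamma'|^{1+\varepsilon}$ and $\Delta(\Gamma')\le K\delta(\Gamma')$.
\end{theorem}

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, Erd\H{o}s and Simonovits \cite{ES2}]\label{thm:kst}
For every $b\ge2$ there are $c,C>0$ such that an $n$-vertex graph with $\rho n^2\ge Cn^{2-1/b}$ edges contains at least $c\rho^{b^2}n^{2b}$ copies of $K_{b,b}$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Simonovits, see \cite{Si}]\label{thm:stab}
If $\chi(H)=3$, then an $n$-vertex $H$-free graph with at least $n^2/4-o(n^2)$ edges differs from a balanced complete bipartite graph in $o(n^2)$ pairs.
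\end{theorem}

\begin{theorem}[Ruzsa and Szemer\'edi \cite{RS}, Erd\H{o}s, Frankl and R\"odl \cite{EFR}]\label{thm:efr}
For every $r\ge3$ we have $f_r(n,3)\ge n^{2-o(1)}$.
\end{theorem}

\begin{theorem}[He and Tait {\cite[proof of Theorem 4]{HT}}]\label{thm:ht}
For all $r\ge3$ and $\ell\ge2$ there is $\tau$ such that some $n$-vertex $r$-uniform hypergraph with $\Omega(n^{1+1/\ell})$ edges has at most $\tau$ Berge paths of length $\ell$ between any two vertices.
\end{theorem}

\section{Forbidding generalized theta graphs}

Throughout this section, $H,r,s,t,q$ are as in Theorem~\ref{thm:main} and $h=|H|$. Removing a root from $H$ leaves a tree. Therefore $H\subseteq K_{1,h,h}$, and in an $H$-free graph no neighbourhood contains a subgraph of minimum degree at least $h$. Consequently,
\begin{equation}\label{eq:local}
\text{each vertex $v$ of an $H$-free graph lies in $O(d(v))$ copies of $K_r$.}
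\end{equation}

For $2\le p\le h$, call two distinct vertices $u,v$ \textit{$p$-linked} if for every set $S$ of at most $2h-p$ vertices there is a $u$--$v$ path of length $p$ with no interior vertex in $S$. If some of the paths of $H$ have been embedded between $u$ and $v$, and $u,v$ are $p_i$-linked for each remaining $i$, then the embedding can be completed greedily.

We prepare the proof with four lemmas. The first describes homogeneous families of cliques. The maximal closed sets other than $[r]$ will be called \textit{blocks}.

\begin{lemma}\label{lem:blocks}
Let $G$ be an $n$-vertex $H$-free graph, and let $\cF$ be an $h^2$-homogeneous family of more than $n$ ordered $r$-cliques of $G$.
\begin{enumerate}
\item[\rm (1)] The blocks partition $[r]$ into at least two parts.
\item[\rm (2)] For any two coordinates in different blocks, the edges that the members of $\cF$ have at these coordinates form an $X$-proper coloured graph with $|\cF|$ edges, for a suitable choice of $X$ and of the colours.
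\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $|\cF|>n$, no single entry determines a member, so each coordinate lies in a block. Suppose that two distinct blocks $J_1,J_2$ meet. Choose $a\in J_1\setminus J_2$, $b\in J_1\cap J_2$, $c\in J_2\setminus J_1$ and $E\in\cF$. Refresh alternately outside $J_1$ and outside $J_2$, recording the new entry at $c$ and at $a$ respectively. This traces a path of any length up to $h$ that starts at $E_a$ and lies in $N(E_b)$, and its new vertices can be kept off any $2h$ given vertices. Hence the adjacent vertices $E_a,E_b$ are $p$-linked for all $2\le p\le h$, and $H\subseteq G$, a contradiction.

(2) Take any third coordinate $z$. We can name the two given coordinates $x,y$ so that $z$ is not in the block of $x$. Then $\langle\{x,y\}\rangle=\langle\{x,z\}\rangle=[r]$. Let $X,Y$ be the sets of entries at $x,y$, and give $E_xE_y$ the colour $E_z$. Each of the pairs $(E_x,E_y)$ and $(E_x,E_z)$ determines $E$, which proves the statement.
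\end{proof}

The next lemma is a version of the theorem of Liu and Yang \cite{LY} that provides paths of both parities. Its proof does not use their result.

\begin{lemma}\label{lem:paths}
Let $2\le\ell\le h$ and $1\le a\le\ell$. There is $C=C(h)$ with the following property. If $\Gamma$ is an $X$-proper coloured graph in an $n$-vertex graph $G$ and $e(\Gamma)\ge Cn^{1+1/\ell}$, then some path of length $a$ in $\Gamma$ has ends that are $p$-linked in $G$ for all $2\ell-a\le p\le h$.
\end{lemma}

\begin{proof}
Take $L$ large in terms of $h$, and then $C$ large. Theorem~\ref{thm:reg} gives $\Gamma'\subseteq\Gamma$ with $m$ vertices, minimum degree $\delta\ge\frac{4C}{5K}m^{1/\ell}$ and maximum degree at most $K\delta$. At least $m/(2K)$ of its vertices lie in $X$. So $\Gamma'$ has at least $m(\delta-\ell)^\ell/(2K)$ paths $(v_0,\dots,v_\ell)$ with $v_0\in X$. By Lemma~\ref{lem:furedi} and the choice of $C$, there is an $L$-homogeneous family $\cP$ of such paths, with coordinates $[0,\ell]$, for which
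\[
|\cP|>\max\{m^2,\ m(K\delta)^{\ell-1}\}.
\]
The even coordinates carry the vertices of $X$.

Every nonempty interval $I\subseteq[0,\ell]$ is closed. Otherwise, count the members of $\cP$ by revealing the entries on $I$ from left to right and then extending outwards. The first entry has at most $m$ values, each later entry has at most $K\delta$, and an entry in $\langle I\rangle\setminus I$ has at most one. This would give $|\cP|\le m(K\delta)^{\ell-1}$.

Since $|\cP|>m^2$, the closed set $J=\langle\{0,\ell\}\rangle$ is not all of $[0,\ell]$. Let $\beta<\gamma$ be consecutive elements of $J$ with $\kappa:=\gamma-\beta\ge2$. Let $b\ge1$ be the largest integer with $b\le\min\{a,\kappa\}$ and $b\equiv a\pmod2$. If $b<a$, then $b\ge\kappa-1$, and so $2\kappa-b\le b+2\le a$. Whether or not $b<a$, it follows that
\begin{equation}\label{eq:length}
2\kappa-b\le2\ell-a.
\end{equation}

Fix $E\in\cP$, and put $u=E_\beta$ and $v=E_{\beta+b}$. Let $S$ be a set of at most $2h$ vertices and let $0\le i\le h$. We walk from $v$ to $u$ while repeatedly refreshing a current tuple, initially $E$. Each refresh avoids $S$, all vertices that have appeared so far, and all $y$ such that $z(xy)\in S$ for some entry $x\in X$ of the current tuple. As $\Gamma$ is $X$-proper, these are $O(h^2)$ vertices. The walk has three stages.
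\begin{enumerate}
\item[(i)] Refresh outside $[\beta,\beta+b]$, and follow the new tuple from $v$ to coordinate $\gamma$.
\item[(ii)] Do the following $i$ times. Refresh outside $J$ and step to coordinate $\gamma-1$; then refresh outside $[\beta,\gamma-1]$ and step to coordinate $\gamma$.
\item[(iii)] Refresh outside $J$, and follow the new tuple from coordinate $\gamma$ back to $\beta$.
\end{enumerate}
Every refresh retains $u$ and the vertex where the walk currently stands, and all interior vertices of the walk are new. We thus obtain a $v$--$u$ path in $\Gamma$ of length $2\kappa-b+2i$ whose interior avoids $S$. In particular, $u$ and $v$ are joined by a path of length $a$ in $\Gamma$: use part of $E$ if $b=a$, and this construction if $b<a$.

Now let $p\equiv a\pmod 2$ and $2\ell-a\le p\le h$. By \eqref{eq:length}, some $i$ gives a path of length $p$. We claim that this path has an edge $xy$ with $x\in X$ such that $y$ was introduced by a refresh that retained $x$. If $i\ge1$, one of the two steps in (ii) is such an edge. If $\beta$ or $\gamma$ is even, there is one in (iii). If $\beta,\gamma,b$ are all odd, then $b<\kappa$ and $v\in X$, so there is one in (i). In the remaining case, $i=0$, both $\beta$ and $\gamma$ are odd, and $b$ is even. Then $b=\min\{a,\kappa\}$ and $\kappa<\ell$, so $p=\max\{2\kappa-a,\kappa\}<2\ell-a$, which is excluded.

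For this edge we have $z(xy)\notin S$. Also $z(xy)\notin X\cup Y$, so inserting it between $x$ and $y$ gives a path of length $p+1$ whose interior avoids $S$. This covers the lengths of the other parity.
\end{proof}

In the next two lemmas we assume $s\ge r-1$, so that $p_1=1$ and $H$ has exactly $s$ paths of length $2$.

\begin{lemma}\label{lem:fan}
Suppose that $s\ge r-1$. Let $uv$ be an edge of an $H$-free graph whose ends are $p$-linked for all $4\le p\le h$.
\begin{enumerate}
\item[\rm (1)] If there are $t$ internally disjoint $u$--$v$ paths of length $3$, then $d(u,v)<h$.
\item[\rm (2)] Fewer than $h^2$ common neighbours $x$ of $u$ and $v$ satisfy $t<d(u,x)<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, since $h>s+2t$, there are $s$ common neighbours off these paths. So all paths of $H$ of length at most $3$ can be embedded, and the others follow greedily.

(2) Suppose there are $h^2$ such vertices. Each is adjacent to fewer than $s$ of the others, because they all lie in $N(u)$. Hence we can choose pairwise non-adjacent $x_1,\dots,x_t$ among them. Each set $(N(u)\cap N(x_i))\setminus\{v\}$ has at least $t$ elements, so these sets have distinct representatives $w_i$. The paths $uw_ix_iv$ are internally disjoint, contrary to (1).
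\end{proof}

Call an edge $uv$ \textit{thin} if $d(u,v)<q$, \textit{thick} if $d(u,v)\ge s$, and \textit{rich} if $u,v$ are $p$-linked for all $3\le p\le h$. When $s\ge r-1$, no edge of an $H$-free graph is both rich and thick. Put
\[
\lambda=\frac1{r-1}\binom{q-1}{r-2}=\frac1q\binom q{r-1},\qquad \mu=\frac1r\binom{q-1}{r-1}=\frac1q\binom qr.
\]

\begin{lemma}\label{lem:key}
If $s\ge r-1$, then every $n$-vertex $H$-free graph $G$ satisfies
\[|\cK_r(G)|\le\lambda e(G)+\ex(n,K_r,B_s)+O(n^{3/2}).\]
\end{lemma}

\begin{proof}
The edges that are not thick form a $B_s$-free graph, so at most $\ex(n,K_r,B_s)$ of the $r$-cliques have no thick edge. A thin edge lies in at most $\binom{q-1}{r-2}$ of the $r$-cliques, so at most $\lambda e(G)$ of them have $r-1$ or more thin edges.

Suppose that at least $C'n^{3/2}$ cliques remain, where $C'$ is a large constant, and order the vertices of each. By the pigeonhole principle, a constant fraction of them have their thin, thick and rich edges at the same pairs of coordinates. Let $\cF$ be the $h^2$-homogeneous subfamily of these given by Lemma~\ref{lem:furedi}. Apply Lemma~\ref{lem:blocks}, and then Lemma~\ref{lem:paths} with $\ell=2$ and $a=1$. For any two coordinates in different blocks, some member of $\cF$ has a rich edge there, and hence every member does. A thick edge must therefore sit inside a block $J$, and so $|J|\ge2$.

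Take $E\in\cF$, distinct $y,z\in J$, and $x\notin J$, and put $u=E_y$, $v=E_z$. Refreshing $E$ outside $J$ gives a common neighbour $w=E'_x$ of $u$ and $v$, outside any prescribed $h^2$ vertices, with $uw$ rich. In particular $d(u,v)\ge h$. Moreover, $u,v$ are $p$-linked for $4\le p\le h$. Indeed, given $S$, choose such a $w\notin S$, take a $u$--$w$ path of length $p-1$ whose interior avoids $S\cup\{v\}$, and add $wv$.

If a second coordinate $x'$ lies outside $J$, then the paths $uE'_xE'_{x'}v$ show that $u,v$ are $3$-linked, contrary to Lemma~\ref{lem:fan}(1). So $J=[r]\setminus\{x\}$. Members of $\cF$ have fewer than $r-1$ thin edges, so we could have chosen $y\in J$ such that the edges at $x,y$ are not thin. Then at least $h^2$ vertices $w$ as above satisfy $q\le d(u,w)<s$. This forces $q=t+1$ and contradicts Lemma~\ref{lem:fan}(2).
\end{proof}

We can now prove the main theorem. Case 2 uses Proposition~\ref{prop:lower}(1), which is proved independently at the end of this section.

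\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We have $g\ge3$, with equality exactly when $p_1=1$ and $p_2=p_j=2$, that is, when $s\ge r-1$.

\medskip
\noindent\textbf{Case 1.} $s\le r-2$.
\medskip

Let $\ell=\lfloor g/2\rfloor\ge2$. Suppose that an $H$-free graph $G$ has at least $C'n^{1+1/\ell}$ copies of $K_r$, where $C'$ is a large constant. Lemmas~\ref{lem:furedi} and~\ref{lem:blocks} give a coloured graph $\Gamma$ to which Lemma~\ref{lem:paths} applies, and every edge of $\Gamma$ lies in an $r$-clique.

If $g=p_1+p_2$, take $a=p_1$. We get a path of length $p_1$ whose ends are $p_i$-linked for all $i\ge2$, since $2\ell-a\le p_2$. If $g=p_j+1$, take $a=1$. We get an edge $uv$ of $\Gamma$ whose ends are $p_i$-linked for all $i\ge j$. By the definition of $j$, the first $j-1$ paths can be placed between $u$ and $v$ inside an $r$-clique. Either way $H\subseteq G$, a contradiction.

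\medskip
\noindent\textbf{Case 2.} $s\ge r-1$ and $t\le r-3$.
\medskip

Here $q-1<r-2$, so $\lambda=0$. Lemma~\ref{lem:key} and the inclusion $B_s\subseteq H$ give the formula. A triangle in a $B_s$-free graph lies in $O(1)$ cliques, so \eqref{eq:book} gives $\ex(n,K_r,B_s)=o(n^2)$; this does not depend on $t$. Finally, $B_s$ is a generalized theta graph with $g=3$, so $\ex(n,K_r,B_s)\ge n^{2-o(1)}$ by Proposition~\ref{prop:lower}(1) and Theorem~\ref{thm:efr}.

\medskip
\noindent\textbf{Case 3.} $s\ge r-1$ and $t\ge r-2$.
\medskip

Now $q\ge r-1$ and $\lambda>0$. Join $a$ disjoint copies of $K_q$ completely to an independent set of size $n-aq$. An edge between the two sides lies in $q-1<s$ triangles. If $uv$ is an edge of one of the copies of $K_q$, then each $u$--$v$ path of length $3$ uses a third vertex of that copy, so at most $q-2<t$ such paths are internally disjoint. Thus no edge can join the roots of a copy of $H$, and $\ex(n,K_r,H)\ge\Phi(n)$.

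The number $\Phi(n)$ is the maximum of $m(\lambda(n-m)+\mu)$ over the multiples $m$ of $q$ in $[0,n]$. Hence $\Phi(n)=\lambda n^2/4+O(n)$, and
\begin{equation}\label{eq:phi}
m(\lambda(n-m)+\mu)\le\Phi(n)+O(1)\quad\text{for all $m$.}
\end{equation}
Also, counting cliques at each vertex shows that
\begin{equation}\label{eq:deg}
|\cK_{r-1}(F)|\le\lambda|F|\quad\text{and}\quad|\cK_r(F)|\le\mu|F|\quad\text{whenever }\Delta(F)\le q-1.
\end{equation}

Let $n$ be large and let $G$ be extremal. Lemma~\ref{lem:key} gives $e(G)\ge n^2/4-o(n^2)$. By Theorem~\ref{thm:stab}, $G$ differs in at most $\eta^3n^2$ pairs from a balanced complete bipartite graph with parts $X',Y'$, where $\eta\to0$; we may assume $\eta n\to\infty$. Let $X_0$ consist of all vertices with at most $\eta n$ non-neighbours in $Y'$. Let $Y_0$ consist of all other vertices with at most $\eta n$ non-neighbours in $X'$. Let $W$ be the set of remaining vertices, and $w=|W|$. At most $2\eta^2n$ vertices lie in more than $\eta n$ of the altered pairs, so each of $|X_0\triangle X'|$, $|Y_0\triangle Y'|$ and $w$ is at most $2\eta^2n$. We record three properties.
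\begin{enumerate}
\item[(P1)] Each vertex of $X_0$ has $o(n)$ non-neighbours in $Y_0$, and vice versa.
\item[(P2)] Each vertex of $W$ has at least $\eta n/2$ non-neighbours in each of $X_0$ and $Y_0$.
\item[(P3)] A vertex with $\Omega(n)$ neighbours in one of $X_0,Y_0$ has fewer than $h$ neighbours in the other.
\end{enumerate}
The last holds because otherwise (P1) gives a copy of $K_{1,h,h}$. In particular, $G[X_0]$ and $G[Y_0]$ have bounded degrees.

By \eqref{eq:local}, only $o(n^2)$ of the $r$-cliques meet $W$. Every other one has an edge inside $X_0$ or $Y_0$, and each edge lies in $O(n)$ of them. So there are $\Omega(n)$ such edges. As (P1)--(P3) are symmetric, we may assume that the set $X_1$ of non-isolated vertices of $G[X_0]$ has size $\Omega(n)$.

Fix a small constant $c=c(H,r)>0$. A vertex has \textit{type $X$} if it has at least $cn$ neighbours in $Y_0$, and \textit{type $Y$} if it has at least $cn$ neighbours in $X_1$. The vertices of $X_0$ have type $X$, those of $Y_0$ have type $Y$, and by (P3) no vertex has both types.

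\begin{claim}\label{cl:linked}
Any two vertices $u,v$ that have types are $p$-linked for $4\le p\le h$. They are also $3$-linked if their types differ or if $u,v\in Y_0$.
\end{claim}

\begin{proof}
We choose the interior vertices greedily, avoiding any given bounded set. Suppose first that $p$ is even and the types agree, or that $p$ is odd and they differ. Then let the interior alternate between $X_0$ and $Y_0$. By (P1) each interior vertex has $\Omega(n)$ choices, including the last one, which must be adjacent to both $v$ and its predecessor.

Now let $p$ have the other parity. If one end, say $u$, has type $Y$, begin with $uxx'$, where $x\in X_1$ and $x'\in X_0$. There are $\Omega(n)$ disjoint choices for the edge $xx'$. If $p\ge4$, continue by alternating as before. If $p=3$ and $u,v\in Y_0$, choose $xx'$ with $x'\in N(v)$. Finally, if both ends have type $X$, then $p\ge5$; step from $u$ into $Y_0$ and use the preceding construction with length $p-1$.
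\end{proof}

In particular, an edge whose ends have different types is rich, and so lies in fewer than $s$ triangles.

\begin{claim}\label{cl:core}
The set $Y_0$ is independent. For each edge $uv$ of $G[X_0]$, fewer than $t$ vertices of $X_0\setminus\{u,v\}$ are adjacent to $u$ or $v$. Moreover, $\Delta(G[X_0])\le q-1$.
\end{claim}

\begin{proof}
The ends of an edge inside $X_0$ or $Y_0$ have $\Omega(n)$ common neighbours. By Claim~\ref{cl:linked} and Lemma~\ref{lem:fan}(1), they are not joined by $t$ internally disjoint paths of length $3$. This rules out edges in $Y_0$. If $uv$ is an edge in $X_0$, then each further vertex $x\in X_0$ adjacent to $u$ lies on a path $uxyv$ for $\Omega(n)$ vertices $y\in Y_0$, and similarly with $u,v$ exchanged. This proves the second statement, and hence $\Delta(G[X_0])\le t$. If $u\in X_0$ had $s$ neighbours in $X_0$, a common neighbour $y\in Y_0$ of these $s+1$ vertices would satisfy $d(u,y)\ge s$, although $uy$ is rich. So $\Delta(G[X_0])\le s-1$ as well.
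\end{proof}

It follows that $\Phi(n)\le|\cK_{r-1}(G[X_0])|\,|Y_0|+o(n^2)$. Therefore
\begin{equation}\label{eq:many}
|\cK_{r-1}(G[X_0])|\ge(\lambda/2-o(1))n,
\end{equation}
and applying \eqref{eq:deg} to $G[X_1]$ gives $|X_0\setminus X_1|=o(n)$.

\begin{claim}
Every vertex has a type.
\end{claim}

\begin{proof}
Given $v$, choose a set $R$ of $h$ vertices in $Y_0\setminus\{v\}$. Delete the edges at $v$, and join $v$ to all common neighbours of $R$ in $X_0\setminus\{v\}$. The new graph is $H$-free, because a copy of $H$ through $v$ would miss a vertex of $R$, which could replace $v$. By (P1), \eqref{eq:many} and the bounded degrees of $G[X_0]$, the vertex $v$ now lies in at least $(\lambda/2-o(1))n$ copies of $K_r$. By extremality it lies in at least as many in $G$. So \eqref{eq:local} gives $d(v)=\Omega(n)$, with a constant independent of $c$. Only $o(n)$ vertices lie outside $X_1\cup Y_0$, and the claim follows.
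\end{proof}

Let $X,Y$ be the partition of $V(G)$ by type. Let $U$ consist of $W$ and all vertices that have a neighbour in $W$ on their own side. By (P3), $|U|\le hw$.

\begin{claim}\label{cl:thin}
All but $O(w^2)$ edges between $X$ and $Y$ are thin.
\end{claim}

\begin{proof}
A vertex of $X\setminus U$ has at most $q-1$ neighbours on its own side, and a vertex of $Y\setminus U$ has none. So the edges between $X\setminus U$ and $Y\setminus U$ are thin. There are $O(w^2)$ edges inside $U$. It remains to count the edges $ux$ between the two sides with $u\in U$, $x\notin U$ and $d(u,x)\ge q$. For such an edge, $u$ and $x$ have a common neighbour $v$ on the side of $u$. By (P3) there are at most $hw(w+h)=O(w^2)$ choices for $(u,v)$. As $q\le d(u,x)<s$, we have $q=t+1$. So Claim~\ref{cl:linked} and Lemma~\ref{lem:fan}(2) leave fewer than $h^2$ choices for $x$.
\end{proof}

An $r$-clique that meets both sides has at least $r-1$ edges between them, and each such edge lies in $O(1)$ cliques. By Claim~\ref{cl:thin}, there are at most $\lambda e(X,Y)+O(w^2)$ of these cliques. Every other $r$-clique lies in $X_0$ or in $U$, so by \eqref{eq:deg} and \eqref{eq:local} there are at most $\mu|X|+O(w^2)$ of them. Using (P2), \eqref{eq:phi} and $w=o(\eta n)$, we obtain
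\[
\Phi(n)\le|\cK_r(G)|\le\lambda\Big(|X||Y|-\frac{w\eta n}2\Big)+\mu|X|+O(w^2)\le\Phi(n)+O(1)-\frac{\lambda w\eta n}4.
\]
This proves the upper bound $\Phi(n)+O(1)$. Since $\eta n\to\infty$, it also shows that $w=0$.

Thus $X=X_0$, $Y=Y_0$, and
\begin{equation}\label{eq:final}
\Phi(n)\le|\cK_r(G)|\le|\cK_{r-1}(G[X])|\,|Y|+\mu|X|.
\end{equation}
Every vertex of $G[X]$ lies in exactly $\binom{q-1}{r-2}$ of its $(r-1)$-cliques, since otherwise the right-hand side is at most $\Phi(n)+O(1)-|Y|/(r-1)$. So $G[X]$ is $(q-1)$-regular. If $r\ge4$, it also follows that every neighbourhood in $G[X]$ is a clique. If $t<s$, then $G[X]$ is $t$-regular, and by Claim~\ref{cl:core} adjacent vertices of $G[X]$ have the same closed neighbourhood. In both situations every component of $G[X]$ is a $K_q$. Hence $q$ divides $|X|$, and the right-hand side of \eqref{eq:final} is at most $\Phi(n)$.
\end{proof}

We finish this section with the lower bounds. The observation on short cycles in (1) appears in \cite{SV}, and the doubling construction in (2) comes from \cite{BG,GL}.

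\begin{proof}[\textbf{Proof of Proposition~\ref{prop:lower}}]
(1) Let $G$ be the shadow of a hypergraph attaining $f_r(n,g)$. It suffices to show that $G$ is $H$-free. A cycle of length at most $g$ in $G$ gives a closed walk of length at most $2g$ in the incidence graph, and the edges of this walk form a tree. Each vertex of the cycle is visited once, so it is a leaf of that tree. Thus consecutive edges of the cycle come from the same hyperedge, and the whole cycle lies in one hyperedge.

Suppose that $G$ contains $H$, with roots $u,v$. The first two paths lie in one hyperedge $E$, so $uv$ is an edge. Each path of length between $2$ and $p_j$ forms with $uv$ a cycle of length at most $g$. It therefore lies in $E$, the only hyperedge containing $u$ and $v$. So the first $j$ paths fit into $r$ vertices, contrary to the definition of $j$.

(2) Here $C_g\subseteq H$. Indeed, if $g>p_1+p_2$, then $j\ge3$, which for $r=3$ forces $p_1=1$. Take a bipartite graph $F$ with $\lfloor n/2\rfloor$ vertices, at least $\frac12f_2(\lfloor n/2\rfloor,2\lfloor g/2\rfloor)$ edges and no cycle of length at most $g$. Replace each vertex in one class by two adjacent twins, creating $e(F)$ triangles. A cycle of length $g$ would project onto a subtree of $F$. In the graph that arises from a tree, every $2$-connected subgraph lies in a book, so all cycles have length at most $4$. Hence the new graph is $H$-free.

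(3) Take the hypergraph of Theorem~\ref{thm:ht}. By repeatedly deleting vertices of small degree, we may assume that its minimum degree tends to infinity. Any $\tau+1$ Berge $u$--$v$ paths of the same length $i<\ell$ could then all be extended to length $\ell$ by a single greedily chosen Berge path from $v$. So at most $\ell\tau$ Berge paths of length at most $\ell$ join $u$ and $v$. A $u$--$v$ path of length $\ell$ in the shadow gives a walk in the incidence graph, and this walk contains one of these Berge paths with the same first hyperedge. Hence the second vertex of the path has at most $r\ell\tau$ possible values, and the shadow is $H$-free when $K=r\ell\tau+1$. For this $K$ we have $j\le K$ and $g=2\ell$, so part 1 of Theorem~\ref{thm:main} gives the matching upper bound.
\end{proof}

\section{Forbidding graphs of tree-width two}

A \textit{$2$-tree} is built from an edge by repeatedly adding a vertex joined to both ends of an existing edge. We use the standard facts that a graph of tree-width at most two has no $K_4$-minor and, if it has at least two vertices, is a spanning subgraph of a $2$-tree.

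Let $\Gamma$ be a coloured graph with parts $X,Y$, and let $T=2h$. A \textit{frame} consists of a monochromatic matching $M$ with $T$ edges and sets $X'\subseteq X$, $Y'\subseteq Y$ of size $T$, disjoint from $M$, such that $X'\cup Y'\cup\{x,y\}$ spans a complete bipartite subgraph of $\Gamma$ for each $xy\in M$. An edge is \textit{good} if it belongs to the matching of some frame.

\begin{lemma}\label{lem:frame}
There is $\alpha=\alpha(h)>0$ such that, for large $n$, every coloured graph in an $n$-vertex $D_h$-free graph $G$ has fewer than $n^{2-\alpha}$ edges that are not good.
\end{lemma}

\begin{proof}
Let $b=T+1$ and $\alpha=1/(2Thb^2)$. It suffices to find a frame among any $n^{2-\alpha}$ edges. By Theorem~\ref{thm:kst}, these edges span $\Omega(n^{2b-\alpha b^2})$ copies of $K_{b,b}$. So some copy of $K_{T,T}$, with parts $X',Y'$, is extended to a $K_{b,b}$ by each of $\Omega(n^{2-1/(2Th)})$ edges. Let $\Gamma'$ be the graph of these edges. If it has a monochromatic matching of size $T$, we have a frame.

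Otherwise, by K\H{o}nig's theorem, each colour class of $\Gamma'$ has a vertex cover of size less than $T$; choose these covers minimal. Form an auxiliary bipartite graph between $V(G)$ and the pairs $(z,u)$ with $u$ in the cover of colour $z$. Join $x$ to $(z,u)$ when $ux$ is an edge of $\Gamma'$ of colour $z$. This graph has at most $Tn$ vertices and at least $e(\Gamma')$ edges, so it contains $K_{Th,Th}$ by Theorem~\ref{thm:kst}. The $Th$ pairs in this copy have distinct $u$, because an edge has only one colour, and each $z$ occurs in fewer than $T$ of them. Hence $h$ of the pairs are disjoint edges of $G$. Together with $h$ vertices from the other side they form $D_h$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tw}}]
Let $G$ be an $n$-vertex $H$-free graph with $N>0$ triangles. By Lemma~\ref{lem:furedi} there is a $2h$-homogeneous family $\cF$ of at least $cN$ ordered triangles, where $0<c=c(h)\le1$. If all three pairs of coordinates were closed, every edge of a member would lie in another member with an unused third vertex, and we could embed any $2$-tree on $h$ vertices. So some pair is not closed. Number the coordinates so that $\{1,2\}$ is not closed and, if any pair is closed, $\{2,3\}$ is closed. The edges $E_1E_2$ with colours $E_3$ form a coloured graph $\Gamma$, with $E_1\in X$, $E_2\in Y$ and $e(\Gamma)=|\cF|$. In particular we recover the bound $N=O(n^2)$ of \cite{GWX}.

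Both $K_{1,\lfloor(n-1)/2\rfloor,\lceil(n-1)/2\rceil}$ and the $n$-vertex join of $\lfloor n/4\rfloor$ disjoint edges with an independent set have $\Omega(n^2)$ triangles. If $H\not\subseteq K_{1,h,h}$ or $H\not\subseteq D_h$, one of them is $H$-free. This proves part 3.

Assume now that $H\subseteq K_{1,h,h}$ and $H\subseteq D_h$. Then Lemma~\ref{lem:frame} applies to $\Gamma$, and $H$ has a vertex $v$ such that $H-v$ is bipartite, say with classes $P,Q$.

Let $H'\subseteq H$ contain $v$, and suppose that the edges of $H'$ inside $N_{H'}(v)$ are disjoint. Then any frame gives an embedding of $H'$, with $P$ going to $X$ and $Q$ to $Y$, as follows. Send $v$ to the colour of $M$, and the edges inside $N_{H'}(v)$ to distinct edges of $M$. Send the other neighbours of $v$ to ends of further edges of $M$, and all remaining vertices to $X'\cup Y'$. Since $T=2h$, we may prescribe the edge of $M$ used for one neighbour of $v$, and choose the other edges of $M$ and the vertices of $X'\cup Y'$ to avoid any $h$ given vertices.

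\medskip
\noindent\textbf{Case 1.} $B_2\not\subseteq H$.
\medskip

We may take $H'=H$, so $\Gamma$ has no frame. Lemma~\ref{lem:frame} gives $cN\le e(\Gamma)<n^{2-\alpha}$.

\medskip
\noindent\textbf{Case 2.} $B_2\subseteq H$.
\medskip

We have $\ex(n,K_3,H)\ge\ex(n,K_3,B_2)\ge n^{2-o(1)}$. It remains to show that $N=O(\ex(n,K_3,B_2))$.

\medskip
\noindent\textbf{Subcase 2.1.} No pair of coordinates is closed.
\medskip

The members of $\cF$ are then edge-disjoint, and any other triangle in their union takes its edges from three different members. Keep each member independently with probability $\rho=\sqrt c/2$. Then, for each of these other triangles that survives, discard one of its three members. In expectation at least $(c\rho-\rho^3)N=\Omega(N)$ members remain. Every edge of their union lies in exactly one triangle, so this union is $B_2$-free, as required.

\medskip
\noindent\textbf{Subcase 2.2.} The pair $\{2,3\}$ is closed.
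\medskip

Every triangle of $H$ contains $v$, so the common edge of a copy of $B_2$ in $H$ has the form $vv'$; say $v'\in Q$. In $D_h$, only the matching edges lie in two triangles, and a triangle through one end of a matching edge contains the other end. Hence every triangle of $H$ contains $vv'$. Each component $C$ of $H-\{v,v'\}$ contains at most one common neighbour of $v$ and $v'$, since $H$ has no $K_4$-minor. So in $H_C=H[V(C)\cup\{v,v'\}]$ the neighbourhood of $v$ spans at most one edge.

Suppose that $|\cF|\ge2n^{2-\alpha}$. By Lemma~\ref{lem:frame}, at least half of the edges of $\Gamma$ are good. As $\{2,3\}$ is closed, each pair $(E_2,E_3)$ is shared by more than $2h$ members. By averaging, there are $y$ and $z$ such that $xy$ is a good edge of colour $z$ for more than $h$ vertices $x$. Send $v$ to $z$ and $v'$ to $y$. For each component $C$ in turn, choose such an $x$ that is still unused, and a frame whose matching contains $xy$. Embed $H_C$ with this frame, using $xy$ for $v'$ and avoiding the vertices of the earlier components. This produces a copy of $H$, a contradiction. Hence $N=O(n^{2-\alpha})$, which completes the proof.
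\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} leaves three things undetermined. The general lower bound in part 1 depends on the girth conjectures, the main term in part 2 is a function of Ruzsa--Szemer\'edi type whose order is unknown, and the additive constant in part 3 remains open when $r=3$ and $t\ge s$.

For generalized theta graphs, we have seen that $\ex(n,K_r,H)$ is either $O(n^{3/2})$ or at least $n^{2-o(1)}$. In Theorem~\ref{thm:tw}, by contrast, the saving in the exponent depends on $H$, and only triangles are counted.

\begin{problem}
Is there an absolute constant $\alpha>0$ such that, for every $r\ge3$ and every graph $H$ of tree-width two, either $\ex(n,K_r,H)=O(n^{2-\alpha})$ or $\ex(n,K_r,H)\ge n^{2-o(1)}$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and C. Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.
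\bibitem{BG} B. Bollob\'as and E. Gy\H{o}ri. Pentagons vs.\ triangles. \emph{Discrete Math.}, 308:4332--4336, 2008.
\bibitem{CL} S. Chen and W. Li. The maximum number of triangles in $\widehat{P}_k$-free graphs. arXiv:2612.09525, 2026.
\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. \emph{Graphs Combin.}, 2:113--121, 1986.
\bibitem{ES1} P. Erd\H{o}s and M. Simonovits. Some extremal problems in graph theory. In \emph{Combinatorial Theory and its Applications I}, pages 377--390. North-Holland, 1970.
\bibitem{ES2} P. Erd\H{o}s and M. Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica}, 3:181--192, 1983.
\bibitem{FS} R. J. Faudree and M. Simonovits. On a class of degenerate extremal graph problems. \emph{Combinatorica}, 3:83--93, 1983.
\bibitem{Fu} Z. F\"uredi. On finite set-systems whose every intersection is a kernel of a star. \emph{Discrete Math.}, 47:129--132, 1983.
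\bibitem{FO} Z. F\"uredi and L. \"Ozkahya. On 3-uniform hypergraphs without a cycle of a given length. \emph{Discrete Appl. Math.}, 216:582--588, 2017.
\bibitem{FuS} Z. F\"uredi and M. Simonovits. The history of degenerate (bipartite) extremal graph problems. In \emph{Erd\H{o}s Centennial}, pages 169--264. Springer, 2013.
\bibitem{GWX} J. Gao, Z. Wu and Y. Xue. Counting cliques without generalized theta graphs. \emph{J. Graph Theory}, 2026. arXiv:2311.15289.
\bibitem{GMP} D. Gerbner, A. Methuku and C. Palmer. General lemmas for Berge--Tur\'an hypergraph problems. \emph{European J. Combin.}, 86, 2020. arXiv:1808.10842.
\bibitem{GL} E. Gy\H{o}ri and H. Li. The maximum number of triangles in $C_{2k+1}$-free graphs. \emph{Combin. Probab. Comput.}, 21:187--191, 2012.
\bibitem{HT} Z. He and M. Tait. Hypergraphs with few Berge paths of fixed length between vertices. \emph{SIAM J. Discrete Math.}, 33, 2019. arXiv:1807.10177.
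\bibitem{JS} T. Jiang and R. Seiver. Tur\'an numbers of subdivided graphs. \emph{SIAM J. Discrete Math.}, 26:1238--1255, 2012.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.
\bibitem{LV} F. Lazebnik and J. Verstra\"ete. On hypergraphs of girth five. \emph{Electron. J. Combin.}, 10:R25, 2003.
\bibitem{LY} X.-C. Liu and X. Yang. On the Tur\'an number of generalized theta graphs. \emph{SIAM J. Discrete Math.}, 37, 2023. arXiv:2103.10200.
\bibitem{MM} D. Mubayi and S. Mukherjee. Triangles in graphs without bipartite suspensions. \emph{Discrete Math.}, 346, 2023.
\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 939--945. North-Holland, 1978.
\bibitem{Si} M. Simonovits. A method for solving extremal problems in graph theory, stability problems. In \emph{Theory of Graphs (Tihany, 1966)}, pages 279--319. Academic Press, 1968.
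\bibitem{SV} S. Spiro and J. Verstra\"ete. Counting hypergraphs with large girth. \emph{J. Graph Theory}, 100, 2022. arXiv:2010.01481.
\end{thebibliography}

\end{document}
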